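\documentclass[12pt]{amsart}
\usepackage{amssymb,latexsym}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dg}[1]{\langle #1 \rangle}

\title{Euclidean and Boundary-Euclidean Quadratic Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
In this paper $R$ is an integral domain, $K$ is its fraction field, and $R^{\bullet} = R \setminus \{0\}$. Given a quadratic form $q \in R[x_1,\ldots,x_n]$ with $n \geq 1$, we put
\[ L = R^n, \qquad V = K^n, \qquad B(x,y) = q(x+y)-q(x)-q(y). \]
A \textbf{quadratic lattice} in $V$ is a finitely generated $R$-submodule $M$, of any rank, with $q(M) \subset R$.

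\section*{Introduction}
\noindent
A \textbf{norm} on $R$ is a multiplicative map $|\cdot|: R \ra \N$ which takes the value $0$ exactly at $0$ and the value $1$ exactly on $R^{\times}$. It extends multiplicatively to $K$. Following Clark \cite{Clark}, we call $q$ \textbf{Euclidean} if for each $x \in V \setminus L$ some $y \in L$ satisfies $0 < |q(x-y)| < 1$, and we call $q$ an \textbf{ADC form} if $q(V) \cap R = q(L)$. The theorems of Aubry-Davenport-Cassels and Cassels-Pfister have the following common source.

\begin{thm}(Clark \cite[Thm. 8]{Clark})
\label{CLARK}
Over a normed ring of characteristic different from $2$, Euclidean forms are ADC forms.
\end{thm}
\noindent
Dacar \cite{Dacar} removed the restriction on the characteristic. Our aim is to strengthen the conclusion of Theorem \ref{CLARK} over every normed ring, and to determine what happens over $\Z$ when the inequality in its hypothesis is no longer strict.
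\\ \\
Clark conjectured that an anisotropic Euclidean form over a Hasse domain, i.e., a ring of $S$-integers in a global field, has class number one \cite[Conj. 28]{Clark}. Clark and Jagy proved this for positive forms over $\Z$ by a Lorentzian lattice method \cite[Thm. 6.1]{CJ}, which has recently been extended to number fields.

\begin{thm}(He \cite[Thm. 1.2]{He26})
\label{HE}
An anisotropic lattice over the ring of integers of a number field which is Euclidean for the canonical norm is maximal and has class number one.
\end{thm}
\noindent
Let us call $q$ \textbf{strongly ADC} if every quadratic lattice in $V$ is carried into $L$ by an isometry of $V$. Such a form is $k$-ADC in the sense of \cite{He25} for every $k$. Over a Hasse domain, being strongly ADC amounts to being maximal of class number one. We show that this property requires no arithmetic hypothesis at all.

\begin{thm}
\label{STRONG}
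Let $R$ be any normed ring and let $q_{/R}$ be a Euclidean form, isotropic or not. \\
a) $R$ is a Dedekind domain (or a field), and $\Pic R$ is killed by $2$. \\
b) $q$ is strongly ADC.
\end{thm}
\noindent
In particular the class number conjecture holds over every Hasse domain and for every norm (Corollary \ref{CLASSONE}).
\\ \\
The \textbf{Euclideanity} of $q$ is
\[ E(q) = E(L) = \sup_{x \in V} \, \inf_{y \in L} |q(x-y)|, \]
and $q$ is \textbf{boundary-Euclidean} if $E(q) = 1$ but $q$ is not Euclidean. Over $\Z$, Weil \cite[pp. 292--295]{Weil} adapted the Aubry descent to the boundary-Euclidean forms $x^2+3y^2$, $x^2+y^2+2z^2$ and $x^2+y^2+z^2+w^2$, which are therefore ADC. The boundary-Euclidean form $2x^2+2y^2$ is not. In view of these examples Clark asked for necessary and sufficient conditions for a boundary-Euclidean form to be ADC \cite[Example 2.8]{Clark}. Our main result answers this question for positive definite integral forms.

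\begin{thm}
\label{BOUNDARY}
A positive definite boundary-Euclidean form over $\Z$ is ADC iff it represents $1$ and is not equivalent to
\[ T = x^2+y^2+3z^2+xy+xz+yz. \]
\end{thm}

\begin{cor}
\label{ONETWO}
Let $q_{/\Z}$ be positive definite with $E(q) \leq 1$. \\
a) $q$ is ADC iff it $\Z$-represents each of the numbers $1,2$ which it $\Q$-represents. \\
b) If $n \geq 4$ and $q$ represents $1$, then $q$ represents every positive integer.
\end{cor}
\noindent
The forms in Theorem \ref{BOUNDARY} are the even lattices $(L,B)$ of covering radius exactly $\sqrt{2}$; the Leech lattice is one of them \cite{CPS}. Those of smaller covering radius were classified by Nebe \cite{Nebe} (see also \cite{CJ}), but our proof uses no such enumeration and no machine computation. We show that a failure of the descent produces a cyclic group of deep holes of prime order $p$, and we study the $\Z/p\Z$-graded root system attached to it. The passage from deep holes to extended Dynkin diagrams comes from the work of Conway-Parker-Sloane \cite{CPS} and Borcherds \cite{Borcherds} on the Leech lattice.
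\\ \\
In contrast to the ADC property, the conclusion of Theorem \ref{STRONG}b) fails everywhere on the positive boundary.

\begin{thm}
\label{SHARP}
A positive definite form $q_{/\Z}$ with $E(q) \leq 1$ is strongly ADC iff it is Euclidean.
\end{thm}
\noindent
Indefinite forms are much easier, and including them gives an answer to Clark's question over $\Z$ in every signature.

\begin{thm}
\label{ALLZ}
A nondegenerate form $q_{/\Z}$ with $E(q) \leq 1$ is ADC iff \\
(i) $q$ is ADC over $\Z_p$ for every prime $p$, and \\
(ii) $q$ $\Z$-represents each of the numbers $\pm 1$ which it $\Q$-represents.
\end{thm}
\noindent
We do not treat boundary-Euclidean forms over rings other than $\Z$.
\\ \\
Theorem \ref{STRONG} is proved in $\S 1$. In $\S 2$ we collect some universal forms and construct the graded root system. Theorems \ref{BOUNDARY} and \ref{SHARP} are proved in $\S 3$, and Theorem \ref{ALLZ} in $\S 4$.

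\section{Euclidean Forms over Normed Rings}
\noindent
In this section $q$ is a Euclidean form over a normed ring $R$ of any characteristic.

\subsection{The base ring} \textbf{} \\ \\ \noindent
For $x = (x_1,\ldots,x_n) \in V$, consider the fractional ideal
\[ I(x) = R + Rx_1 + \ldots + Rx_n + Rq(x). \]
The next lemma is the descent on isotropic vectors of \cite[$\S 6.3$]{CJ} and \cite[$\S 2$]{He26}, written without the hyperbolic plane.

\begin{lemma}
\label{PRINCIPAL}
For all $x \in V$, the ideal $I(x)$ is principal.
\end{lemma}
\begin{proof}
Choose $t \in R^{\bullet}$ with $tI(x) \subset R$. We go by induction on $|t|$. If $x \in L$, then $I(x) = R$. Otherwise choose $y \in L$ such that $z = x-y$ has $0 < |q(z)| < 1$. Since $q(z) = q(x) - B(x,y) + q(y)$ and $B(x,y) \in \sum_i Rx_i$, we have $I(z) = I(x)$. Put $x' = z/q(z)$ and $t' = tq(z) \in R^{\bullet}$. Then $q(x') = 1/q(z)$, so $I(x') = q(z)^{-1} I(x)$. Thus $t'I(x') \subset R$ and $|t'| < |t|$. By induction $I(x')$ is principal, hence so is $I(x)$.
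\end{proof}

\begin{proof}[Proof of Theorem \ref{STRONG}a)]
Let $e$ be the first basis vector of $L$ and let $c = q(e)$. Fix $w \in R^{\bullet}$. By Lemma \ref{PRINCIPAL}, for each $u \in R$ the ideal
\begin{equation}
\label{PRODUCT}
(w,u)(w,cu) = (w^2,uw,cu^2) = w^2 I\left( \tfrac{u}{w} e \right)
\end{equation}
has a generator $g_u$, and $g_u$ divides $w^2$. So every nonzero ideal with two generators is invertible. Hence $R_{\mm}$ is a valuation ring for each maximal ideal $\mm$, i.e., $R$ is a Pr\"ufer domain. To see that $R$ is Dedekind we must show that it is Noetherian, and it suffices to show that each $A = R/(w)$ is Noetherian.

If $(w,u) \subsetneq (w,u')$, then $(w,cu) \subset (w,cu')$, and since $(w,cu)$ is invertible,
\[ (g_u) \subsetneq (w,u')(w,cu) \subset (g_{u'}). \]
Thus $|g_{u'}| < |g_u| \leq |w|^2$. Therefore the chains of principal ideals of $A$ have bounded length. In particular $A$ is a finite product of rings without nontrivial idempotents. If $a$ lies in one of these factors, then $a^j = ba^{2j}$ for some $j \geq 1$ and some $b$. Then $ba^j$ is idempotent, so $a$ is a unit or is nilpotent. Each factor is therefore local, hence is a quotient of a valuation ring $R_{\mm}$. It follows that every finitely generated ideal of $A$ is principal. So the finitely generated ideals satisfy the ascending chain condition, and $A$ is Noetherian.

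If $c = 0$, then (\ref{PRODUCT}) shows that $\Pic R = 0$. Otherwise $\Pic R$ is generated by the primes $\pp$ not dividing $c$. Given such a prime, choose $a \in K$ of valuation $-1$ at $\pp$ and integral at all other primes. Then $I(ae) = \pp^{-2}$ is principal.
\end{proof}
\noindent
Example 1.1: The ring $R$ need not be a PID. Over $\Z[\sqrt{-5}]$, the form $x^2 + \sqrt{-5}\,xy - y^2$ is the relative norm form of the ring of integers of $\Q(\sqrt{-1},\sqrt{5})$. This field is norm-Euclidean \cite{Lakein}, so the form is Euclidean.

\subsection{Descent for lattices} \textbf{} \\ \\ \noindent
For $z \in V$ with $q(z) \neq 0$, the \textbf{reflection}
\[ \tau_z(v) = v - \frac{B(v,z)}{q(z)} z \]
is an isometry of $V$. If $z = x-y$, then $B(x,z) = q(x)+q(z)-q(y)$, so
\begin{equation}
\label{AUBRY}
\tau_z(x) = y - \left( q(x)-q(y) \right) \frac{z}{q(z)}.
\end{equation}
This is the classical descent step \cite[pp. 46--47]{Serre}. We apply it to a whole lattice at once.

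\begin{lemma}
\label{CYCLIC}
Let $M$ be a quadratic lattice in $V$ such that $(M+L)/L$ is a cyclic $R$-module. Then some product of reflections carries $M$ into $L$.
\end{lemma}
\begin{proof}
Choose $t \in R^{\bullet}$ with $tM \subset L$. We go by induction on $|t|$, and we may assume $M \not\subset L$. Then $M = (M \cap L) + Rx$ for some $x \notin L$. Choose $y \in L$ such that $z = x-y$ has $0 < |q(z)| < 1$, and put
\[ u = \frac{z}{q(z)}, \qquad t' = tq(z) = tq(x) - B(tx,y) + tq(y) \in R^{\bullet}. \]
Then $|t'| < |t|$ and $t'u = tz \in L$.

For $m \in M \cap L$ we have $B(m,z) = B(m,x) - B(m,y) \in R$, because $M$ and $L$ are both quadratic lattices. So $\tau_z(m) \in L + Ru$. By (\ref{AUBRY}), also $\tau_z(x) \in L+Ru$. Hence $M' = \tau_z(M)$ lies in $L+Ru$, and $t'M' \subset L$. Moreover $(M'+L)/L$ is a submodule of a cyclic module over $R/(t')$. As $R$ is Dedekind, $R/(t')$ is a principal ideal ring, so $(M'+L)/L$ is cyclic. The induction hypothesis now applies to $M'$.
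\end{proof}

\begin{proof}[Proof of Theorem \ref{STRONG}b)]
Let $M$ be a quadratic lattice with generators $v_1,\ldots,v_k$. By induction on $k$ there is an isometry $\sigma$ of $V$ carrying $v_1,\ldots,v_{k-1}$ into $L$. Apply Lemma \ref{CYCLIC} to $\sigma(M)$.
\end{proof}

\begin{cor}
\label{CLASSONE}
Let $R$ be a Hasse domain of characteristic not $2$, endowed with any norm. Every nondegenerate Euclidean form over $R$ has class number one.
\end{cor}
\begin{proof}
By Hasse-Minkowski, a lattice $M$ in the genus of $L$ may be placed in $V$. By Theorem \ref{STRONG} we may assume $M \subset L$. The two lattices have the same discriminant ideal, so they are equal.
\end{proof}

\section{Integral Forms of Euclideanity at Most One}
\noindent
From now on $R = \Z$ with its usual norm, and we pass freely between forms and lattices. For a positive (i.e., positive definite) lattice, the supremum defining $E$ is attained at a vertex of the Voronoi cell, which is a rational point. A point at which it is attained is a \textbf{deep hole}. Thus a positive lattice is Euclidean iff $E < 1$ and boundary-Euclidean iff $E = 1$. For positive lattices, $E$ is additive in orthogonal sums.

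\subsection{Root lattices and universal forms} \textbf{} \\ \\ \noindent
We write $\dg{a_1,\ldots,a_k}$ for $\sum_i a_ix_i^2$, $M(2)$ for $M$ with its form doubled, and $M^{\#}$ for the dual of $M$ with respect to $B$. A \textbf{root} is a vector with $q = 1$. A positive quadratic lattice generated by roots is an orthogonal sum of the lattices $A_m$, $D_m$ ($m \geq 4$), $E_6$, $E_7$, $E_8$. We use the model
\[ A_m = \Big\{ a \in \Z^{m+1} \ \Big| \ \sum_i a_i = 0 \Big\}, \qquad q(a) = \frac{1}{2} \sum_i a_i^2. \]
By \cite[Ch. 4, $\S\S$ 6--8]{CS}, with $j = \lfloor \frac{m+1}{2} \rfloor$ we have
\begin{equation}
\label{RADII}
\begin{gathered}
E(A_m) = \frac{j(m+1-j)}{2(m+1)}, \qquad E(D_m) = \frac{m}{8}, \\
E(E_6) = \frac{2}{3}, \qquad E(E_7) = \frac{3}{4}, \qquad E(E_8) = \frac{1}{2},
\end{gathered}
\end{equation}
and each of these lattices other than $E_8$ has a deep hole in its dual.
\\ \\
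A lattice is \textbf{positive universal} if it represents all positive integers. It is enough to check this on integers not divisible by $4$. By Theorem \ref{CLARK} and Hasse-Minkowski, a positive Euclidean lattice of rank $4$, such as $A_4$, is positive universal. Put
\[ J = \dg{1} \perp A_2(2). \]
Each of the following ternary forms represents all positive integers except those shown.
\[
\begin{array}{l|l}
\dg{1,1,1}, \ \dg{1,2,2} & 4^k(8l+7) \\
A_3, \ \dg{1,1,2}, \ \dg{1,2,4} & 4^k(16l+14) \\
\dg{1,2,3} & 4^k(16l+10) \\
J & 4^k(8l+5)
\end{array}
\]
For the diagonal forms see \cite{Dickson}. For $A_3$ and $J$ this follows from Theorem \ref{CLARK} and Hasse-Minkowski, as $E(A_3) = \frac{1}{2}$ and $E(J) = \frac{11}{12}$.

\begin{lemma}
\label{UNIVERSAL}
A positive quadratic lattice $L$ is positive universal if it contains any of the following: \\
a) a copy of $\dg{1,2,2,3}$ or of $\dg{1} \perp A_4(2)$; \\
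b) a copy of $J$ and a copy of $\dg{1,2,c}$ for some $c \in \{1,2,3,4\}$; \\
c) a copy of $\dg{1,1,1}$ and a vector $v$ outside its $\Q$-span with $q(v) \leq 3$.
\end{lemma}
\begin{proof}
Parts a) and b) follow from the table and the positive universality of $A_4$.

For c), we must represent each positive $d \equiv 7 \pmod 8$. Identify $\dg{1,1,1}$ with $\Z^3$ and write $v = t+w$, with $t \in \frac{1}{2}\Z^3$ and $w$ orthogonal to $\Z^3$. Then $\delta = q(w)$ satisfies $0 < \delta \leq 3$, and $2w \in L$. Let $j$ be the number of nonintegral coordinates of $t$. Since $q(v) \in \Z$, the number $4(d-\delta)$ is a positive integer congruent to $j$ modulo $4$. If it is a sum of three squares, then exactly $j$ of them are odd, and $d$ is represented by a vector in $v + \Z^3$.

This settles the cases $j = 1,2$. It also settles $j = 3$ with $4\delta \in \{1,9\}$, and $j = 0$ with $\delta \in \{1,2\}$. If $j = 3$ and $4\delta = 5$, then $d - q(2w) \equiv 2 \pmod 8$ is a sum of three squares. If $j = 0$ and $\delta = 3$, then $w \in L$ and $7 = 4 + q(w)$, while for $d \geq 15$ the number $d - q(2w) \equiv 3 \pmod 8$ is a sum of three squares.
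\end{proof}

\subsection{The exceptional form} \textbf{} \\ \\ \noindent
The form $T$ of Theorem \ref{BOUNDARY} is the lattice
\[ T = \{ a \in A_3 \mid a_1 \text{ is even} \} \]
in the basis $(0,1,-1,0)$, $(0,1,0,-1)$, $(2,0,-1,-1)$.

\begin{lemma}
\label{EXCEPTION}
The form $T$ is boundary-Euclidean. It represents $2$ over $\Q$ but not over $\Z_2$.
\end{lemma}
\begin{proof}
The lattice $A_3$ represents $2$. If $a \in A_3 \otimes \Z_2$ has $q(a) = 2$, then $\sum_i a_i^2 = 4$, so the $a_i$ all have the same parity. They are not all even, since then $4 \mid q(a)$. So $a_1$ is odd, and $a \notin T \otimes \Z_2$. By Theorem \ref{CLARK}, $T$ is not Euclidean.

Each plane $a_1 = 2k$ with $k \in \Z$ meets $T$ in a translate of $A_2$. Any point differs from a point of one of these planes by a normal vector $\frac{s}{3}(3,-1,-1,-1)$ with $|s| \leq 1$, on which $q \leq \frac{2}{3}$. Hence $E(T) \leq \frac{2}{3} + E(A_2) = 1$.
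\end{proof}

\subsection{Where the descent stops}

\begin{lemma}
\label{CRITICAL}
Let $q_{/\Z}$ be anisotropic with $E(q) \leq 1$, and suppose $q$ is not ADC. Then there are a prime $p$ and $x \in V$ such that $px \in L$, the value $d = q(x)$ is an integer not represented by $L$, and
\[ \min_{y \in L} |q(ax-y)| = 1 \quad \text{for every integer $a$ prime to $p$}. \]
\end{lemma}
\begin{proof}
Let $d_0$ be an integer in $q(V) \setminus q(L)$, and let $t > 1$ be the least positive integer with $t^2d_0 \in q(L)$. Let $p$ be a prime divisor of $t$ and put $d = (t/p)^2 d_0$. Then $d = q(x)$ for some $x$ with $px \in L$, and $s^2 d \notin q(L)$ whenever $0 < |s| < p$.

The values of $q$ on $ax+L$ are nonzero elements of $\frac{1}{p}\Z$, so the minimum exists and lies in $(0,1]$. Suppose $z = ax-y$ has $|q(z)| < 1$. Then $s = pq(z)$ is an integer with $0 < |s| < p$, and $u = z/q(z)$ satisfies $su = pz \in L$. By (\ref{AUBRY}), $\tau_z(ax) \in L + \Z u$. Since $B(px,z) = 2apd - B(px,y) \in \Z$, also $\tau_z(px) \in L + \Z u$. As $a$ is prime to $p$, we get $\tau_z(x) \in L + \Z u$. So $s\tau_z(x)$ lies in $L$ and represents $s^2d$, a contradiction.
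\end{proof}

\begin{lemma}
\label{SPAN}
Let $L$ be positive with $E(L) = 1$, let $w \in V$ be a deep hole, and let $Z$ be the set of roots in $w+L$. For every nonzero $u \in V$ there is $z \in Z$ with $B(u,z) < 0$. In particular, the differences of elements of $Z$ span $V$.
\end{lemma}
\begin{proof}
Otherwise $q(z+\epsilon u) > 1$ for all $z \in Z$ and all $\epsilon > 0$. On the rest of $w+L$, the form $q$ is bounded below by a constant greater than $1$. So for small $\epsilon > 0$ the minimum of $q$ on $w + \epsilon u + L$ exceeds $1$, a contradiction. For the last assertion, apply the first to $\pm u$: the function $B(u,\cdot)$ is not constant on $Z$.
\end{proof}

\subsection{The graded root system} \label{GRADED} \textbf{} \\ \\ \noindent
Let $L$ be positive, boundary-Euclidean and not ADC, and take $p,x,d$ as in Lemma \ref{CRITICAL}. For $a \in \F_p^{\times}$, let $\Phi_a$ be the set of roots in $ax+L$. Lemma \ref{SPAN} applies to each $\Phi_a$. Let $\Lambda$ be the group generated by all of these sets.

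We claim that $\Lambda$ is a quadratic lattice. Indeed, let $z,z'$ be two of its generators, and choose an integer $k$ prime to $p$ with $z'-kz \in L$. Then
\[ q(z'-kz) = 1+k^2-kB(z,z') \quad \text{and} \quad B(pz,z'-kz) = pB(z,z')-2pk \]
are integers, so $B(z,z') \in \Z$.

Thus $\Lambda$ is a root lattice of rank $n$. Let $\Phi$ be its root system. Define the \textbf{degree} homomorphism $f: \Lambda \ra \F_p$ by $v \in f(v)x + L$. Then
\[ \ker f = \Lambda \cap L, \]
and $\Phi_a$ is the set of roots of degree $a$. Let $\Phi_0 = \Phi \cap L$.

The following lemma says that the Kac coordinates (c.f. \cite[$\S 8.6$]{Kac}) of every nonzero multiple of $f$ are $0$ or $1$.

\begin{lemma}
\label{KAC}
Let $\Psi$ be an irreducible component of $\Phi$, and let $a \in \F_p^{\times}$. There is a system of simple roots $\alpha_1,\ldots,\alpha_m$ of $\Psi$ with the following property. If $\alpha_0$ is the negative of the highest root and $\sum_{i=0}^m n_i\alpha_i = 0$ with $n_0 = 1$, then there are $s_0,\ldots,s_m \in \{0,1\}$ with
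\[ f(\alpha_i) = s_i a, \qquad \sum_{i=0}^m n_is_i = p. \]
\end{lemma}
\noindent
We call $n_i$ the \textbf{mark} and $s_i$ the \textbf{label} of the node $\alpha_i$ of the extended Dynkin diagram.
\begin{proof}
Choose $\omega$ in the span of $\Psi$ such that for all $z \in \Psi$, $B(\omega,z)$ is an integer congruent to $a^{-1}f(z)$ modulo $p$. Consider the affine roots $B(\cdot,z)+kp$, for $z \in \Psi$ and $k \in \Z$. The affine Weyl group is transitive on their alcoves. So after translating $\omega$ by an element of $p\Z\Psi$ and choosing the simple roots suitably, we may assume that $\omega$ lies in the closed fundamental alcove. That is, the values
\[ s_0 = B(\omega,\alpha_0)+p, \qquad s_i = B(\omega,\alpha_i) \quad (1 \leq i \leq m) \]
of the simple affine roots at $\omega$ are non-negative. They satisfy both displayed equations.

Suppose some $s_j \geq 2$. For $z \in \Psi \cap \Phi_a$, one of the affine roots $B(\cdot,z)+kp$ takes the value $1$ at $\omega$. It is an integral combination of the simple affine roots with coefficients $c_i$ all of one sign. As $\sum_i c_is_i = 1$, we have $c_i \geq 0$ for all $i$ and $c_j = 0$. So $z = \sum_{i \neq j} c_i\alpha_i$. The $\alpha_i$ with $i \neq j$ are linearly independent, so some $u$ in the span of $\Psi$ has $B(u,\alpha_i) = 1$ for all $i \neq j$. Then $B(u,z) \geq 0$ for all $z \in \Phi_a$, contrary to Lemma \ref{SPAN}.
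\end{proof}

\section{Positive Boundary-Euclidean Forms}
\noindent
In $\S\S$ 3.1--3.3 we keep the notation of $\S$\ref{GRADED} and suppose in addition that $L$ represents $1$. We will show that $L \cong T$. Note that $L$ is not positive universal, since it omits $d$.

\subsection{Roots of degree zero} \textbf{} \\ \\ \noindent
A root of $L$ need not lie in $\Lambda$, so the following requires proof.

\begin{prop}
\label{DEGZERO}
The set $\Phi_0$ is nonempty.
\end{prop}
\begin{proof}
Suppose not. Then all labels in Lemma \ref{KAC} equal $1$, so every component of $\Phi$ has Coxeter number $p$. The Coxeter numbers in types $D$ and $E$ are even and at least $6$. Hence $\Phi$ consists of some number $N$ of copies of $A_{p-1}$.

Let $r \in L$ be a root. For $z \in \Phi_a$ with $a \neq 0$, Lemma \ref{CRITICAL} gives $q(z \pm r) \geq 1$, i.e., $|B(r,z)| \leq 1$. Also $B(r,z) \equiv aB(r,x) \pmod{\Z}$. If $B(r,x) \in \Z$, then by Lemma \ref{SPAN} some $z \in \Phi_1$ has $B(r,z) = 1$. But then $z-r \in \Phi_1$, so $r \in \Phi_0$. Thus $B(r,x) \in \frac{1}{p}\Z \setminus \Z$, and we may choose $a$ with $aB(r,x) \equiv \frac{1}{p} \pmod{\Z}$.

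Apply Lemma \ref{KAC} with this $a$ to any component. The $p$ numbers $B(r,\alpha_i)$ lie in $\{\frac{1}{p},\frac{1}{p}-1\}$ and have sum $0$, so all but one equal $\frac{1}{p}$. The corresponding $p-1$ nodes form a system of simple roots. In the standard coordinates, the projection of $r$ to the span of the component is therefore an arithmetic progression of length $p$ with difference $\frac{1}{p}$ and sum $0$. The value of $q$ on it is $\frac{p^2-1}{24p}$. Summing over the components gives
\[ N(p^2-1) = 24p, \]
so $(p,N)$ is $(2,16)$, $(3,9)$ or $(5,5)$.

In each case we may pick $z_1,\ldots,z_5 \in \Phi_a$ in distinct components with $B(r,z_i) = \frac{1}{p}$. Their differences lie in $L$, are orthogonal to $r$, and generate $A_4(2)$. By Lemma \ref{UNIVERSAL}a), $L$ is positive universal, a contradiction.
\end{proof}

\subsection{Odd primes}

\begin{prop}
\label{ODD}
We have $p = 2$.
\end{prop}
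\begin{proof}
Suppose $p$ is odd. Let $\Psi$ be a component of $\Phi$ which meets $\Phi_0$, and label its extended diagram using Lemma \ref{KAC} with $a = 1$. Some label is $0$: otherwise $f$ would be the height modulo $p$, and the heights of the positive roots would lie between $1$ and $p-1$.
\\ \\
{\sc Case 1}: $\Psi = A_m$. Write $f(a) = \sum_i c_ia_i$ with $c_i \in \F_p$. The labels are the cyclically consecutive differences of the $c_i$. So the $c_i$ take every value in $\F_p$, and take some value twice. Adding a constant to all $c_i$ does not change $f$, so we may assume that $0$ is taken twice. For $k \in \F_p$, let $e_k$ be a standard basis vector of $\Z^{m+1}$ whose coefficient is $k$, and let $e_0'$ be a second one with coefficient $0$.

Suppose first that $p \geq 5$. Put
\[ r = e_0-e_0', \qquad g_0 = e_0+e_0', \qquad g_k = e_k+e_{-k} \quad (1 \leq k \leq \tfrac{p-1}{2}). \]
These vectors are pairwise orthogonal with $q = 1$, and $L$ contains $r$ and all $g_k-g_l$. So $r$, $g_0-g_1$, $g_0-g_2$ generate a copy of $J$ in $L$. If $p \geq 7$, then $r$, $g_0-g_1$, $g_2-g_3$ generate $\dg{1,2,2}$. If $p = 5$, then $r$, $g_1-g_2$ and $-e_0-e_0'-e_1+e_3+2e_4$ lie in $L$ and generate $\dg{1,2,4}$. Either way Lemma \ref{UNIVERSAL}b) gives a contradiction.

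Next suppose $p = 3$ and $m = 3$, so that $f(a) = a_1-a_2$ after renumbering. Two of any four integers are congruent modulo $3$. Permuting coordinates, we see that $A_3 \cap L$ represents every value of $A_3$. If $n = 3$, then $d$ is such a value by Theorem \ref{CLARK}, a contradiction. If $n > 3$, let $z$ be a root in another component. Then $L$ contains $(A_3 \cap L) \perp \Z(3z)$. This lattice is positive universal, since $A_3$ represents $(16l+14)-9$.

Finally suppose $p = 3$ and $m \geq 4$. Consider the copy of $A_4$ on $e_0,e_0',e_1,e_2$ and one more basis vector. After renumbering and adding a constant to the $c_i$, the restriction of $f$ to it is $a_1-a_2$ or $a_1+a_2-a_3-a_4$. Any five integers can be ordered so that the first expression vanishes modulo $3$. The same holds for the second: either there are two disjoint congruent pairs, or the residues are $b,b,b,b+1,b-1$. Hence $L$ represents every value of $A_4$ and is positive universal, a contradiction.
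\\ \\
{\sc Case 2}: $\Psi$ is of type $D$ or $E$. In each of these extended diagrams exactly four nodes have odd mark, and no two of them are adjacent. Since $p$ is odd, either one or three of these four nodes have label $1$.

If only one does, the other three generate $\dg{1,1,1}$ in $L$. For $z,z' \in \Phi_1$ we have $z' \neq -z$ because $p$ is odd, so $q(z-z') \leq 3$. These differences lie in $L$ and span $V$ by Lemma \ref{SPAN}, and $n \geq 4$. Lemma \ref{UNIVERSAL}c) gives a contradiction.

So the four nodes are $r$, with label $0$, and $z_1,z_2,z_3$, with label $1$. Then $r$, $z_1-z_2$, $z_1-z_3$ generate a copy of $J$ in $L$. By Lemma \ref{UNIVERSAL}b) it suffices to find $\dg{1,2,c}$ in $L$ with $c \leq 4$.
\\ \\
{\sc Claim}: If $\Psi \neq D_4$, then for a suitable numbering of the $z_i$ there is a root $\beta \in \Psi$, of degree $s \in \{0,1\}$, with
\[ B(\beta,r) = B(\beta,z_3) = 0, \qquad B(\beta,z_1) = B(\beta,z_2). \]
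$\bullet$ For $D_m$ with $m \geq 5$, let $z_3$ be the end node in the same fork as $r$, and let $\beta$ be the node adjacent to $z_1$ and $z_2$. \\
$\bullet$ For $E_7$ and $E_8$, let $\beta$ be the end node of mark $2$. Its only neighbor has mark $4$. \\
$\bullet$ For $E_6$, the nodes of odd mark are the center and the three ends. If $r$ is an end, let $z_2$ be the center and let $\beta$ be the node between $z_1$ and $z_2$. If $r$ is the center, let $\mu_i$ be the node between $r$ and $z_i$. As $p \neq 9$, we may assume $\mu_1$ has label $0$. Take $\beta = \mu_1+r+\mu_2$.
\\ \\
This proves the claim. The vectors $r$, $z_1-z_2$, $\beta-sz_3$ then lie in $L$ and generate $\dg{1,2,1+s}$.

It remains to treat $\Psi = D_4$. Let $\mu$ be the central node. If $\mu$ has label $0$, then $r$, $z_1-z_2$, $r+2\mu$ generate $\dg{1,2,3}$ in $L$. Otherwise $p = 5$. Any labelling of this diagram with $\sum_i n_is_i = 5$ has exactly one $0$, at an end. So by Lemma \ref{KAC}, for each $a \in \F_5^{\times}$ the function $a^{-1}f$ on $\Psi$ is the height modulo $5$ for some system of simple roots. The numbers of roots of $D_4$ of heights $1,2,3,4,5$ are $4,3,3,1,1$. Thus five roots have height $\equiv 1$ and six have height $\equiv 2 \pmod 5$. Taking $a = 1$ gives $\#(\Psi \cap \Phi_2) = 6$, while taking $a = 2$ gives $\#(\Psi \cap \Phi_2) = 5$, a contradiction.
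\end{proof}

\subsection{The prime two}

\begin{prop}
\label{TWO}
We have $L \cong T$.
\end{prop}
\begin{proof}
By Propositions \ref{DEGZERO} and \ref{ODD}, $p = 2$ and there is $r \in \Phi_0$. By Lemma \ref{SPAN} there is $z \in \Phi_1$ with $B(r,z) = 1$. The roots $z, z-r \in \Phi_1$ generate $A_2$. Adjoining further elements of $\Phi_1$, we obtain a root lattice $G \supset A_2$ of rank $\min(n,4)$ which is generated by roots of degree $1$. It is one of
\begin{gather*}
A_2, \quad A_2 \perp A_1, \quad A_3, \\
A_2 \perp A_1 \perp A_1, \quad A_2 \perp A_2, \quad A_3 \perp A_1, \quad A_4, \quad D_4.
\end{gather*}
The roots in its $A_1$ components have degree $1$. By (\ref{RADII}), $G$ is Euclidean. If $n \leq 3$, then $G$ spans $V$, so it represents $d$. If $n \geq 4$, then $G$ is positive universal. In that case we divide $d$ by a power of $4$ so that $4 \nmid d$; it is still not represented by $L$.

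Let $v \in G$ be any vector with $q(v) = d$. Then $v \notin L$, so $f(v) = 1$. The same holds for $\tau_{\alpha}(v) = v - B(v,\alpha)\alpha$ whenever $\alpha \in G$ is a root. So $B(v,\alpha)$ is even for all roots $\alpha \in G$ of degree $1$, and these generate $G$. Thus
\begin{equation}
\label{STUCK}
v \in G, \ q(v) = d \quad \implies \quad f(v) = 1 \text{ and } v \in 2G^{\#} \setminus 2G.
\end{equation}
We go through the possibilities for $G$.
\\ \\
$\bullet$ $G = A_2$, $A_2 \perp A_2$ or $A_4$. Here $G^{\#}/G$ has odd order, so $G \cap 2G^{\#} = 2G$. This contradicts (\ref{STUCK}).
\\ \\
$\bullet$ $G = D_4$. Here $2G^{\#} \subset G$, and the automorphisms of $G$ permute the three nonzero elements of $2G^{\#}/2G \cong (\Z/2\Z)^2$ transitively. The homomorphism $f$ vanishes on at least one of them. This contradicts (\ref{STUCK}).
\\ \\
$\bullet$ $G = A_2 \perp \Z z' \perp \Z z''$. The vectors $r$, $z'+z''$, $z'-z''$, $2z-r$ generate $\dg{1,2,2,3}$ in $L$, so Lemma \ref{UNIVERSAL}a) gives a contradiction.
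\\ \\
$\bullet$ $G = A_2 \perp \Z z'$. By (\ref{STUCK}) we have $v = 2u+kz'$ with $u \in A_2$. Among three roots of $A_2$ with sum zero, at least one pairs evenly with $u$. Applying an element of the Weyl group of $A_2$, we may assume that $B(u,r) = 2j$ is even. Then $u = jr+u'$, with $u' \in A_2$ orthogonal to $r$. The vector $kr+2u'+2jz'$ lies in $L$ and represents $k^2+4q(u')+4j^2 = d$, a contradiction.
\\ \\
$\bullet$ $G = A_3 \perp \Z z'$. The lattice $A_3$ represents every odd positive integer. So we may take $v = u$ or $v = u+z'$, with $u \in A_3$ and $q(u)$ odd. By (\ref{STUCK}), $u \in 2A_3^{\#}$, i.e., the four coordinates of $u$ have the same parity. But then $q(u)$ is even, a contradiction.
\\ \\
$\bullet$ $G = A_3$, so $n = 3$. By (\ref{STUCK}), all four coordinates of $v$ are odd. Write $f(a) = \sum_{i \in S} a_i \bmod 2$, where $S \subset \{1,2,3,4\}$. Since $f(v) = 1$, $\# S$ is odd. Replacing $S$ by its complement if necessary, we may assume $\# S = 1$. So $G \cap L \cong T$. By Theorem \ref{STRONG} applied to $G$, the lattice $L$ is isometric to a sublattice of $G$, and this sublattice is proper because $L$ omits $d$. Hence the covolume of $L$ is at least twice that of $G$, which is the covolume of $G \cap L$. It follows that $L = G \cap L \cong T$.
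\end{proof}

\subsection{The ADC criterion}

\begin{proof}[Proof of Theorem \ref{BOUNDARY}]
A positive boundary-Euclidean form $\Q$-represents $1$, by a shortest vector in the coset of a deep hole. So if it is ADC, then it represents $1$, and by Lemma \ref{EXCEPTION} it is not equivalent to $T$. The converse is Proposition \ref{TWO}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ONETWO}]
a) The condition is clearly necessary. Suppose it holds. If $E(q) < 1$, Theorem \ref{CLARK} applies. If $E(q) = 1$, then $q$ $\Q$-represents $1$, hence represents $1$, and $q \not\cong T$ by Lemma \ref{EXCEPTION}. So Theorem \ref{BOUNDARY} applies. \\
b) By Theorems \ref{CLARK} and \ref{BOUNDARY}, $q$ is ADC. By Hasse-Minkowski it $\Q$-represents every positive integer.
\end{proof}

\subsection{Strongly ADC forms}

\begin{proof}[Proof of Theorem \ref{SHARP}]
Euclidean forms are strongly ADC by Theorem \ref{STRONG}. Suppose that $L$ is positive and strongly ADC with $E(L) = 1$. Comparing covolumes, we see that no quadratic lattice in $V$ properly contains $L$. Let $L_1$ be the sublattice generated by the roots of $L$.

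Let $Z$ be the set of roots in the coset of a deep hole. For $z,z' \in Z$ we have $B(z,z') = 2-q(z-z') \in \Z$. So $Z$ generates a root lattice, of rank $n$ by Lemma \ref{SPAN}. It embeds in $L$, so $L_1$ has rank $n$.

By Hasse-Minkowski, $V$ represents every positive rational quadratic space of dimension at most $n-3$. Hence $L$ contains every positive quadratic lattice of rank at most $n-3$. In particular it contains $A_{n-3}$ when $n \geq 4$, so $L_1$ has at most four irreducible components. If $n \geq 12$, then $L$ also contains $E_8$, which is unimodular and hence an orthogonal summand. The irreducible root lattice $A_{n-3}$ would then lie in a summand of rank $8$ or $n-8$, which is impossible. So $n \leq 11$.

By (\ref{RADII}), an irreducible root lattice of rank $m$ has Euclideanity at most $\frac{m+1}{8}$. Thus $E(L_1) \leq \frac{n+4}{8} < 2$. Every coset of $L_1$ in $L$ therefore contains $0$ or a root, and so $L = L_1$.

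If $L$ has no component $E_8$, then it has a deep hole $w \in L^{\#}$, which we may take with $q(w) = 1$. Then $L+\Z w$ is a quadratic lattice properly containing $L$, a contradiction. So $L = E_8 \perp L'$ with $E(L') = \frac{1}{2}$. By (\ref{RADII}), $L'$ is $A_1 \perp A_1$, $A_3$, $D_4$ or $E_8$. In each case $V$ is isometric to $\Q^n$ with the form $\frac{1}{2}\sum_i a_i^2$, so $V$ contains $D_n$. But the irreducible root lattice $D_n$ cannot embed in the reducible root lattice $L$ of the same rank.
\end{proof}

\section{Integral Forms of Any Signature}

\begin{lemma}
\label{ORDER}
Let $\mathcal{O}$ be the maximal order of a quadratic \'etale $\Q_p$-algebra, and let $k \geq 1$. If the norm form of $\Z_p + p^k\mathcal{O}$ is ADC, then the algebra is an unramified field and $p^k = 2$.
\end{lemma}
\begin{proof}
We have $N(a+p^k\beta) = a^2 + ap^k \operatorname{Tr}(\beta) + p^{2k}N(\beta)$. This never has valuation $1$, so the algebra is neither split nor ramified. Then every unit of $\Z_p$ is a norm, so every unit is a square modulo $p^k$. This forces $p^k = 2$.
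\end{proof}

\begin{proof}[Proof of Theorem \ref{ALLZ}]
An ADC form satisfies (ii) by definition, and it satisfies (i) by \cite[Cor. 17]{Clark}. Conversely, assume (i) and (ii).
\\ \\
{\sc Definite forms}: We may assume that $q$ is positive and, by Theorem \ref{CLARK}, boundary-Euclidean. It represents $1$ by (ii), and $q \not\cong T$ by (i) and Lemma \ref{EXCEPTION}. So Theorem \ref{BOUNDARY} applies.
\\ \\
{\sc Indefinite binary forms}: Recall that a binary form which represents $1$ is the norm form of a quadratic order. If $q$ is isotropic, then it represents $1$ over every $\Z_p$ by (i). By Lemma \ref{ORDER} it has discriminant $1$. So $q \cong xy$, which is ADC.

Suppose $q$ is anisotropic and not ADC. Take $x$ and $d$ as in Lemma \ref{CRITICAL}, and take $z \in x+L$ with $q(z) = \pm 1$. Changing the sign of $q$ if necessary, we may assume $q(z) = 1$. By (ii), $L$ is then an order in a real quadratic field and $q$ is the norm. Let $\mathcal{O}$ be the maximal order. The element $\alpha = x\bar{z}$ has norm $d$ and trace $B(x,z) = d+1-q(x-z) \in \Z$. So $\alpha \in \mathcal{O} \setminus L$. By (i) and Lemma \ref{ORDER}, $L = \Z+2\mathcal{O}$ and $\mathcal{O}/2\mathcal{O} \cong \F_4$.

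The set $\mathcal{O} \setminus L$ is a single coset of $L$, and it is the preimage of $\F_4 \setminus \F_2$. As $E(q) \leq 1$, it contains a unit $\eta$. Then $\eta^2$ has norm $1$ and generates $\F_4^{\times}$. So some $\alpha\eta^{2j}$ lies in $L$ and has norm $d$, a contradiction.
\\ \\
{\sc Indefinite forms with $n \geq 3$}: Here (i) alone suffices, by a standard spinor genus argument. The space $V \otimes \Q_p$ omits at most one square class, so by (i), $L_p = L \otimes \Z_p$ represents all elements of $\Z_p$ outside one square class. We claim that the spinor norms of the rotations of $L_p$ include all units.

Let $p$ be odd. If all Jordan components of $L_p$ had rank one, then $L_p$ would represent at most one square class of units and at most one of elements of valuation $1$. So some component has rank at least two, and the claim follows from \cite[92:5]{OMeara}. Let $p = 2$. Then $L_2$ represents at least three of the four square classes of units. The corresponding reflections preserve $L_2$, and their products in pairs give all four classes.

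Hence the genus of $L$ is a single spinor genus, and by Eichler's theorem it is a single class \cite[$\S 102$, 104:5]{OMeara}. A form of class number one represents every integer which it represents over $\mathbb{R}$ and over each $\Z_p$ \cite[102:5]{OMeara}. So $q$ is ADC by (i).
\end{proof}
\noindent
Remark: Neither condition in Theorem \ref{ALLZ} can be dropped. The form $T$ satisfies (ii) but not (i). The Leech lattice has Euclideanity $1$ \cite{CPS} and is universal over every $\Z_p$, but it has no roots, so it satisfies (i) but not (ii).

\end{document}
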